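\documentclass[a4paper, 12pt, notitlepage]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath, mathrsfs}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sX}{\mathscr{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Twisted Shintani $\sL$-functions via Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given that the Maass form twisted Shintani $\sL$-functions are entire. Their smoothed coefficient sums are shown to be Riemann sums of a Schwartz function on $\bR^4$ which has integral zero.
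\end{abstract}

\maketitle

\section{Introduction}
Real binary cubic forms make up the four-dimensional space
\begin{equation}
 V = \left\{x(v_1,v_2) = x_1v_1^3 + x_2v_1^2v_2 + x_3v_1v_2^2 + x_4v_2^3 : x_j \in \bR\right\},
\end{equation}
on which $G^+ = \{g \in \GL_2(\bR): \det g > 0\}$ acts on the left by $(g\cdot x)(v) = x(vg)$. The discriminant $D$ is a homogeneous quartic polynomial on $V$, and each of the sets $V_\pm = \{x : \pm D(x) > 0\}$ is a single orbit. The subgroup $\Gamma = \SL_2(\zed)$ preserves the lattice $L$ of integral forms and the sublattice $\hat{L}$ defined by $3 \mid x_2, x_3$. In either lattice there are finitely many $\Gamma$-classes of each non-zero discriminant.

The Dirichlet series which count these classes were continued meromorphically by Shintani \cite{S72}. A class also has a shape, which records its position relative to a base form, and Terr \cite{T97} showed that the shapes of cubic orders are equidistributed. To measure this equidistribution against the cuspidal spectrum, Hough \cite{H17} weighted Shintani's series by the values of a Hecke-eigen Maass cusp form. His main theorem continues the weighted series holomorphically to $\Re(s) > \frac{1}{8}$.

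This note gives an elementary proof of that theorem, which reaches the whole plane. Let $\phi$ be a Maass cusp form on
\begin{equation}
 \sX = \SO_2(\bR)\backslash \SL_2(\bR)/\SL_2(\zed),
\end{equation}
regarded as a function on $G^+$ which is invariant under scalars. Take any forms $x_\pm^0$ of discriminant $\pm 1$. A form $x \in V_\pm$ is equal to $g \cdot x_\pm^0$ for exactly $n_\pm$ elements $g \in G^+$, where $n_+ = 3$ and $n_- = 1$. The value of $\phi$ at the shape of $x$ is
\begin{equation}\label{def_Phi}
 \Phi(x) = \frac{1}{n_\pm}\sum_{g \cdot x_\pm^0 = x}\phi\left(g^{-1}\right).
\end{equation}
This is the quantity written $\phi(g_{i,m}^{-1})$ in \cite{H17}; the choice among the three elements $g$ is discussed in Section \ref{cubic_section}. Write $\Gamma_x$ for the stabilizer of $x$ in $\Gamma$. For $\Lambda = L$ or $\hat{L}$, the twisted class numbers and $\sL$-functions are
\begin{equation}
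 h_\phi(m) = \sum_{\substack{x \in \Gamma\backslash\Lambda\\ D(x) = m}} \frac{\Phi(x)}{|\Gamma_x|}, \qquad
 \sL_\pm(\Lambda, s;\phi) = \sum_{\pm m \geq 1}\frac{h_\phi(m)}{|m|^s}.
\end{equation}

\begin{theorem}\label{main_theorem}
Let $\phi$ be any Maass cusp form on $\sX$, and let $\Lambda = L$ or $\hat{L}$. The series $\sL_\pm(\Lambda,s;\phi)$ converge absolutely in $\Re(s)>1$ and extend to entire functions. Moreover, for $\psi \in C_c^\infty(\bR^+)$, $A>0$ and $X \geq 1$,
\begin{equation}\label{weyl_sum}
 S_\psi(X) := \sum_{\pm m \geq 1}\psi\left(\frac{|m|}{X}\right)h_\phi(m) \ll_{\phi,\psi,A} X^{-A}.
\end{equation}
\end{theorem}

\begin{rem}
The idea is to spread the weight of each class over the forms in that class, by means of a partition of unity on the upper half-plane. Then $S_\psi(X)$ becomes the sum of one fixed function $F$ over the fine lattice $X^{-1/4}\Lambda$. The function $F$ is Schwartz because $\phi$ decays in the cusp, and it has integral zero because $\phi$ does.
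\end{rem}

\subsection*{Related work}
The proof in \cite{H17} factors $\sL_\pm$ out of an orbital integral and evaluates the contribution of the singular forms, using Eisenstein series, the Hecke relations and Mellin transforms of Bessel functions.

The continuation to all of $\bC$ is already known, and the contribution of this note is the proof. Hough \cite[Sections 4--5]{H19} obtained entire orbital integrals by taking test functions supported in $V_\pm$; see also \cite{HL25}. Lee and Takloo-Bighash \cite{LT} study the orbital integral for arbitrary test functions over number fields, a more general problem which is not considered here. Along the way they show that rapid decay of $\phi$ suffices to control the singular dual forms.

The shortest earlier argument known to us is obtained by combining the factorization of \cite{H19} with this estimate of \cite{LT}. One shows that $\phi$ is an eigenfunction of a spherical convolution operator with non-zero eigenvalue, unfolds the orbital integral, splits it, applies Poisson summation under the integral sign, and bounds theta series uniformly on a Siegel set. We keep Poisson summation, and we keep the ideas of avoiding the singular set and of relying on decay in the cusp. The remaining steps are replaced by a partition of unity and the chain rule. In particular, no orbital integral or convolution operator is needed.

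Lemma \ref{poincare_lemma} is a standard device, compare \cite{C89}. Smoothing a fundamental domain in order to count orbits is the idea behind Bhargava's averaging method, see \cite{BST13}. Hough and Lee \cite{HL25} use a smooth partition of unity for $\Gamma$, together with derivative bounds on a Siegel set, to estimate the sums in their approximate functional equation for $\sL_\pm$.

\section{Background}

\subsection{Automorphic forms}
Write $z = u+iy$ for a point of the upper half-plane $\bH$, and $d\mu = y^{-2}\,du\,dy$. The matrix $g = \left(\begin{smallmatrix} a&b\\c&d\end{smallmatrix}\right) \in G^+$ carries $i$ to the point $z = gi = \frac{ai+b}{ci+d}$, for which
\begin{equation}\label{coordinates}
 u = \frac{ac+bd}{c^2+d^2}, \qquad y = \frac{\det g}{c^2+d^2}, \qquad |z|^2 = \frac{a^2+b^2}{c^2+d^2}.
\end{equation}
The invariance properties of $\phi$ allow us to write $\phi(g^{-1}) = \varphi(gi)$, where $\varphi$ is a Maass cusp form on $\Gamma\backslash\bH$ in the classical sense. We use only two facts about the smooth, $\Gamma$-invariant function $\varphi$:
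\begin{align}
 \label{decay} \partial_u^j\partial_y^k\varphi(z) &\ll_{j,k,A} y^{-A} \qquad \left(y \geq \tfrac{1}{2};\ j,k,A \geq 0\right),\\
 \label{mean_zero} \int_{\Gamma\backslash\bH}\varphi\,d\mu &= 0.
\end{align}
Both are standard, see \cite[Chapter 3]{I02}. The first follows by differentiating the Fourier expansion termwise, since there is no constant term, the coefficients grow at most polynomially, and the $K$-Bessel function and its derivatives decay exponentially. The second is the orthogonality of cusp forms to constants.

\subsection{Binary cubic forms}\label{cubic_section}
The transitivity of $G^+$ on $V_\pm$, with stabilizers of order $n_\pm$, is \cite[Proposition 2.2]{S72}. An element $g$ acts on $V$ with determinant $(\det g)^6$, and $D(g\cdot x) = (\det g)^6D(x)$.

Fix a sign from now on, and let $p : G^+ \to V_\pm$ be the map $p(g) = g\cdot x_\pm^0$. It is polynomial in $a,b,c,d$. Let $J(g)$ be its Jacobian determinant in these coordinates. Left multiplication by $g$ has determinant $(\det g)^2$ on the space of $2\times 2$ matrices, so differentiating $p(gg') = g\cdot p(g')$ at $g' = I$ gives
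\begin{equation}\label{jacobian}
 J(g) = J(I)(\det g)^4.
\end{equation}
Here $J(I) \neq 0$, because the kernel of $dp$ at $I$ is the Lie algebra of the finite stabilizer of $x_\pm^0$. Thus $p$ has exactly $n_\pm$ smooth local inverses near each point of $V_\pm$.

\begin{rem}
In \cite{H17} one term of (\ref{def_Phi}) is chosen for each class. This agrees with our definition whenever the choice is immaterial. That is always so on $V_-$, and it is so on $V_+$ if the stabilizer of $x_+^0$ consists of rotations, as in \cite{HL25}. For other base forms we follow \cite[Section 4]{H19} in including all three terms.

Some such convention is necessary. Suppose that the three terms differ at a point of $V_+$, say in their real parts. Then the largest and smallest real parts are separated by a fixed amount on a small ball $U$. Since $\Gamma$ acts properly on $V_+$, the dilate $X^{1/4}U$ meets $\gg X$ classes for large $X$, all of discriminant $O(X)$. The series formed from the two extreme choices then have a difference which is unbounded as $s \downarrow 1$, so they cannot both be holomorphic at $s=1$.
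\end{rem}

\section{Dirichlet series}
We first write $\varphi$ as a sum of translates of a function supported in the half-strip
\begin{equation}
 \fS = \left\{u+iy : |u| \leq 1,\ y \geq \tfrac{1}{2}\right\}.
\end{equation}

\begin{lemma}\label{poincare_lemma}
There is a smooth function $w$ on $\bH$, supported in $\fS$ and obeying the bounds (\ref{decay}), such that
\begin{equation}\label{poincare}
 \sum_{\gamma\in\Gamma}w(\gamma z) = \varphi(z), \qquad \int_{\bH}w\,d\mu = 0.
\end{equation}
The sum is locally finite.
\end{lemma}

\begin{proof}
Choose a smooth $\beta \geq 0$ which is supported in $\fS$, is equal to $1$ on the standard fundamental domain, and is independent of $y$ for $y \geq 1$. Put $B(z) = \sum_{\gamma \in \Gamma}\beta(\gamma z)$. A compact subset of $\bH$ meets only finitely many translates of $\fS$, so $B$ is smooth. It is also $\Gamma$-invariant and at least $1$.

If $y>2$ and $\gamma$ does not act as a translation, then $\Im(\gamma z) \leq 1/y < \frac{1}{2}$ and $\beta(\gamma z) = 0$. Hence $\beta/B$ is independent of $y$ for $y>2$. As it is supported in $\fS$, each of its derivatives is bounded.

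Set $w = \varphi\beta/B$. The bounds and the first identity follow at once. Integrating that identity over $\Gamma\backslash\bH$ gives $2\int_\bH w\,d\mu = 0$, by (\ref{mean_zero}).
\end{proof}

Now transfer $w$ to the space of forms. Define
\begin{equation}
 W(x) = \frac{1}{n_\pm}\sum_{p(g) = x}w(gi) \qquad (x \in V_\pm),
\end{equation}
and $W = 0$ elsewhere on $V$. Scalar matrices fix $i$, so $W(tx) = W(x)$ for $t>0$. For $x \in V_\pm$, (\ref{poincare}) gives $\sum_{\gamma \in \Gamma}W(\gamma\cdot x) = \Phi(x)$, a sum with finitely many non-zero terms in which each form of the class of $x$ occurs $|\Gamma_x|$ times. Therefore
\begin{equation}\label{lattice_sum}
 h_\phi(m) = \sum_{\substack{x\in\Lambda\\ D(x) = m}}W(x) \qquad (\pm m \geq 1).
\end{equation}

\begin{lemma}\label{schwartz_lemma}
For $\psi \in C_c^\infty(\bR^+)$, the function $F(x) = \psi(|D(x)|)W(x)$ is a Schwartz function on $V$, and $\int_V F(x)\,dx = 0$.
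\end{lemma}

\begin{proof}
The function $F$ is smooth on the open set $V_\pm$. It vanishes outside $\{x : \pm D(x) \in \supp\psi\}$, which is closed in $V$ and contained in $V_\pm$. Hence $F$ is smooth on $V$.

To bound its derivatives, consider the ring of functions on $G^+$
\begin{equation}
 \sR = \bR\left[a,\ b,\ c,\ d,\ \frac{1}{\det g},\ \frac{1}{c^2+d^2}\right].
\end{equation}
It contains the coordinates $x_1, \dots, x_4$ of $p(g)$ and the coordinates $u,y$ of $gi$, and it is stable under $\partial_a,\partial_b,\partial_c,\partial_d$. By (\ref{jacobian}) and Cramer's rule, each $\partial/\partial x_j$ pulls back under $p$ to a combination of these four derivatives with coefficients in $\sR$. It follows from the chain rule that a monomial in $x$ times a partial derivative of $F$ is a fixed finite sum of terms
\begin{equation}\label{term}
 r(g)\,\psi^{(l)}\left((\det g)^6\right)\left(\partial_u^j\partial_y^kw\right)(gi), \qquad r \in \sR,
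\end{equation}
averaged over the $n_\pm$ preimages $g$ of $x$. Where (\ref{term}) is non-zero we have $\det g \asymp 1$ and $z = gi \in \fS$, so that (\ref{coordinates}) gives
\begin{equation}
 c^2+d^2 \asymp y^{-1}, \qquad a^2+b^2 = |z|^2(c^2+d^2) \asymp y, \qquad y \geq \tfrac{1}{2}.
\end{equation}
Each generator of $\sR$ is then $O(y)$, and $r(g)$ is bounded by a constant times a power of $y$. The derivatives of $w$ decay faster than any power of $y$, so (\ref{term}) is bounded. This proves that $F$ is Schwartz.

For the integral, let $dg$ denote Lebesgue measure in $a,b,c,d$ divided by $(\det g)^2$, which is a Haar measure on $G^+$. By (\ref{jacobian}),
\begin{equation}
 \int_V F(x)\,dx = \frac{|J(I)|}{n_\pm}\int_{G^+}\psi\left((\det g)^6\right)(\det g)^6\,w(gi)\,dg.
\end{equation}
In the Iwasawa coordinates $t = \det g$, $z = gi$ and the rotation angle $\theta$, Haar measure is a constant multiple of $\frac{dt}{t}\,d\mu(z)\,d\theta$. The integral is therefore a multiple of $\int_\bH w\,d\mu = 0$.
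\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Since $D$ and $W$ are homogeneous of degrees $4$ and $0$, (\ref{lattice_sum}) and Poisson summation give
\begin{equation}\label{riemann_sum}
 S_\psi(X) = \sum_{x\in\Lambda}F\left(X^{-1/4}x\right) = \frac{X}{\vol(V/\Lambda)}\sum_{\xi\in\Lambda^*}\hat{F}\left(X^{1/4}\xi\right).
\end{equation}
Here the Fourier transform and the dual lattice $\Lambda^*$ are the Euclidean ones on $\bR^4$. By Lemma \ref{schwartz_lemma}, $\hat{F}(0) = 0$ and $\hat{F}(\xi) \ll_N |\xi|^{-N}$. Hence $S_\psi(X) \ll_N X^{1-N/4}$ for every $N>4$, which is (\ref{weyl_sum}).

Taking $\psi = 1$ on $[1,2]$, we also obtain from (\ref{lattice_sum}) that, for $X \geq 1$,
\begin{equation}
 \sum_{X \leq \pm m \leq 2X}|h_\phi(m)| \leq \sum_{x \in \Lambda}\left|F\left(X^{-1/4}x\right)\right| \ll X.
\end{equation}
Thus the Dirichlet series converges absolutely in $\Re(s)>1$. In that half-plane, for any $\psi \in C_c^\infty(\bR^+)$, termwise integration gives
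\begin{equation}\label{mellin}
 \sL_\pm(\Lambda,s;\phi)\int_0^\infty\psi(t)\,t^{s}\,\frac{dt}{t} = \int_0^\infty S_\psi(X)\,X^{-s}\,\frac{dX}{X}.
\end{equation}
The integral on the left is entire. So is the one on the right, because $S_\psi(X)$ vanishes for small $X$ and satisfies (\ref{weyl_sum}). This continues $\sL_\pm(\Lambda,s;\phi)$ meromorphically to $\bC$. Given $s_0 \in \bC$, choose $\psi \neq 0$ with $\psi(t)t^{s_0} \geq 0$. The integral on the left is then non-zero at $s_0$, so $s_0$ is not a pole.
\end{proof}

\end{document}
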